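\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\Reg}{\mathrm{Reg}}
\DeclareMathOperator{\logit}{logit}

\title{Learning to Design Information: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An information designer can learn the prior of a long-lived receiver from his actions, provided that he discounts the future by some factor $\gamma<1$. \citet{LL26} bound her regret over $T$ periods by $O(\frac{\log^2T}{1-\gamma})$, against both the static and the dynamic optimum under a known prior. We give a short, self-contained proof of this bound. The main step is a one-line perturbation that makes the receiver's best response to an arbitrary dynamic strategy strict, at negligible cost to the designer. No characterization of the optimal dynamic strategy is needed. The proof covers all history-dependent strategies, which we show can outperform the strategies used in the earlier proof by an amount linear in $T$. A small change to the learning phase improves the bound to $O(\frac{\log T}{1-\gamma})$.
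\end{abstract}

\section{Introduction}

What an information designer (she) should tell a receiver (he) depends on what he already believes. When she does not know his prior, she can try to infer it from the way he responds to her signals.

For example, a brokerage that advises the same client every day may not know how optimistic he is. His trades are informative about this. But he understands that he is being watched, and he may feign skepticism today in order to get more candid advice tomorrow.

\citet{LL26} study this problem with a patient designer and a receiver whose discount factor is $\gamma<1$. Their main result (Theorems 1 and 3 there) is that regret $O(\frac{\log^2T}{1-\gamma})$ is attainable against two benchmarks. The \emph{static} benchmark repeats the best single-period signaling scheme for the true prior. The larger \emph{dynamic} benchmark is the value of the best $T$-period commitment for that prior. Their proof for the dynamic benchmark first characterizes an optimal strategy, through a revelation principle and a reduction to history-independent strategies. It then protects that strategy against estimation error, through three successive robustification results.

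Is any knowledge of the optimal strategy needed? We show that it is not. Our first result, Theorem~\ref{thm:main}, gives the same bound against both benchmarks under the same assumptions. Its proof is Section~\ref{sec:main}, and it uses no outside results.

The algorithm has two phases. The first phase is the delayed binary search of Li and Lin, which we analyze using the concavity of one function. The second phase is where the proof differs. We measure the receiver's payoff by his \emph{loss} relative to full information, so that revealing the state forever contributes zero. Given any strategy, we move a small part of the probability of each recommendation to a belief at which the recommended action is strictly best. We spend whatever probability is left over on revealing the state forever. This can be done so that no recommendation becomes more likely and none causes more loss. Every promise made to the receiver is then still kept, and every obedience constraint becomes strict.

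Section~\ref{sec:further} adds two results that the main proof does not use. Theorem~\ref{thm:log} removes one logarithm from the bound. Proposition~\ref{prop:example} shows that history-independent strategies can miss the dynamic benchmark by $\Omega(T)$. This is why we change the second phase of Li and Lin's algorithm instead of reanalyzing it.

\subsection{Related Work}

The model, the benchmarks and the $O(\log^2T)$ bound are due to \citet{LL26}, who build on Bayesian persuasion \citep{KG11} with heterogeneous priors \citep{AC16}. Binary search over pairs of states comes from \citet{LL25}, who obtain $O(\log T)$ regret with short-lived receivers. \citet{Pan26} and \citet{VT26} study designers who must learn a receiver's bias or his outside source of information.

Our perturbation belongs to a line of work on robustification. Tilting each posterior toward a belief with a strict best action, and revealing the state with the remaining probability, is the single-period construction of \citet{ZIX21} and \citet{LL25}. \citet{CL23} mix with full revelation. \citet{LL26} observe that in a dynamic problem the perturbation must also protect the receiver's continuation payoff, and they achieve this for history-independent strategies by a further mixing step with two cases. What we add is a choice of the tilt, \eqref{eq:buffer} and \eqref{eq:perturb}, that protects the continuation payoff automatically and for every strategy.

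Our paper also draws on learning against non-myopic agents. That a discounting agent gains little from manipulating a slow learner is the theme of \citet{ARS13}, and \citet{HLNW22} turn it into a general reduction. Theorem~\ref{thm:log} borrows two devices from this literature: search with overlapping intervals \citep{HLNW22,Zuo26}, and bounding the gain from a lie by the range of the remaining queries \citep{MM14,Drutsa17}.

Finally, future information is a familiar reward and punishment in dynamic persuasion \citep{Ball23,ZMRT24}. \citet{BCMM23} show that history dependence helps in persuading a farsighted receiver in a Markov decision process. Our example shows this with i.i.d.\ states.

\section{Model and Preliminaries}

\subsection{Model}

\paragraph{Single-period game.}
The sets of states $\Omega$ and actions $A$ are finite. The designer has payoff $u:A\times\Omega\to[0,1]$ and prior $\mu_D$. The receiver has payoff $v:A\times\Omega\to[0,1]$ and prior $\mu_R$. The designer announces a \emph{signaling scheme} $\pi:\Omega\to\Delta(S)$, with a finite signal set $S$ of her choice. The receiver sees the signal and takes an action. Let $U^*_{\mathrm{BP}}$ be her highest expected payoff when he responds optimally and breaks ties in her favor. We say that she is \emph{silent} when her scheme has only one signal.

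\paragraph{$T$-period learning process.}
The game is repeated for $T\ge2$ periods. The designer commits to a strategy $\sigma$, which maps the public history of schemes, signals and actions to the next scheme. The receiver then chooses a possibly randomized strategy $\phi$, which maps the public history and the current signal to an action. We call $\phi$ a \emph{best response at $\mu$} if it maximizes $\mathbb E\sum_t\gamma^t v(a_t,\omega_t)$ when the states are i.i.d.\ from $\mu$. Here $\gamma\in(0,1)$, and the actual receiver plays a best response at $\mu_R$. The designer's payoff is $\U(\sigma,\phi)=\mathbb E\sum_t u(a_t,\omega_t)$, with states i.i.d.\ from $\mu_D$. A \emph{learning algorithm} is a strategy that may depend on everything except $\mu_R$.

All priors below have full support, so they agree on which histories have positive probability. We call these histories \emph{on path}. We use repeatedly that a best response remains optimal after every on-path history and signal, and that so does each action it takes there with positive probability.

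\paragraph{Benchmarks and regrets.}
For a horizon $n$ and a prior $\mu$, let
\[
\U^{**}_n(\mu)=\sup\big\{\U(\sigma,\phi):\ \sigma\text{ is an $n$-period strategy, $\phi$ is a best response to $\sigma$ at $\mu$}\big\}.
\]
When the receiver answers an algorithm $\mathcal G$ with $\phi$, its regrets are
\[
\Reg^{\mathrm{static}}=T\,U^*_{\mathrm{BP}}-\U(\mathcal G,\phi),\qquad
\Reg^{\mathrm{dynamic}}=\U^{**}_T(\mu_R)-\U(\mathcal G,\phi).
\]
If the designer repeats one scheme regardless of history, then responding optimally period by period is a best response. Hence $\Reg^{\mathrm{static}}\le\Reg^{\mathrm{dynamic}}$, and it suffices to bound the latter.

\subsection{Regularity Assumptions}

We make the four assumptions of \citet{LL26}, stating the second in the form in which they use it.

\begin{assumption}[Known lower bound]\label{a:1}
The prior $\mu_D$ has full support, and the designer knows a number $p_0>0$ with $\mu_R(\omega)\ge p_0$ for all $\omega$.
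\end{assumption}

\begin{assumption}[No weakly dominated action]\label{a:2}
There is $D>0$ such that each action beats all other actions by at least $D$, in expected payoff $v$, at some belief.
\end{assumption}

\begin{assumption}[Unique optimal action]\label{a:3}
There is $G>0$ such that in each state $\omega$ some action $a^*_\omega$ beats all other actions by at least $G$.
\end{assumption}

\begin{assumption}[Distinguishable states]\label{a:4}
Some pair of states $i,j$ is distinguishable, meaning that $a^*_i\ne a^*_j$.
\end{assumption}

The designer knows $c=\min\{p_0,\,D,\,G,\,\min_\omega\mu_D(\omega)\}\in(0,1)$. Let $\M$ be the set of priors that give every state probability at least $c$. On $\M$ we use the distance $d(\mu,\nu)=\max_\omega|\ln\mu(\omega)-\ln\nu(\omega)|$. The parameters of the algorithm are
\[
\eps=\frac{c^2}{9T^4},\qquad \tau=\frac{c^2\eps}{18},\qquad
K=\Big\lceil\log_2\frac1\tau\Big\rceil,\qquad
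m=\Big\lceil\frac1{1-\gamma}\ln\frac{T}{c^2\tau}\Big\rceil .
\]
Since $\gamma\le e^{-(1-\gamma)}$, we have $T\gamma^m\le c^2\tau$.

\section{Learning to Achieve No Regret Against Both Benchmarks}\label{sec:main}

We first estimate $\mu_R$ to within $\eps$. We then show that an error of this size costs the designer only a constant.

\subsection{Learning the Receiver's Belief}

Fix two distinguishable states and join them by a \emph{link}. Every other state is distinguishable from at least one of the two, and we link it to one such state. There are fewer than $|\Omega|$ links, and any two states are connected by at most three of them.

For a link $(i,j)$ and $q\in[0,1]$, let $\pi_q$ be the two-signal scheme that sends the signal $s_0$ with probability $1-q$ in state $i$, with probability $q$ in state $j$, and never in other states. Define
\[
f_\mu(q)=\min_{b\ne a_i^*}\Big\{(1-q)\,\mu(i)\big[v(a_i^*,i)-v(b,i)\big]+q\,\mu(j)\big[v(a_i^*,j)-v(b,j)\big]\Big\}.
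\]
This is the probability of $s_0$ times the advantage, given $s_0$, of $a_i^*$ over the best other action. It changes sign at a threshold, and the thresholds of all the links identify the prior.

\begin{lemma}[Thresholds]\label{lem:threshold}
For each link and each $\mu\in\M$, the function $f_\mu$ has a unique zero $q^*=q^*(\mu)$.
\begin{itemize}
\item[(a)] $f_\mu(q)\ge c^2(q^*-q)$ for $q\le q^*$, and $f_\mu(q)\le c^2(q^*-q)$ for $q\ge q^*$.
\item[(b)] If $\mu,\nu\in\M$ satisfy $|q^*(\mu)-q^*(\nu)|\le3\tau$ on every link, then $d(\mu,\nu)\le\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $f_\mu$ is a minimum of affine functions with slopes in $[-1,1]$, so it is concave and $1$-Lipschitz. We have $f_\mu(0)\ge c^2$ and, taking $b=a_j^*$, $f_\mu(1)\le-c^2$. So there is a zero $q^*\in[c^2,1-c^2]$. The line through $(0,f_\mu(0))$ and $(q^*,0)$ has slope at most $-c^2$. By concavity, $f_\mu$ lies above this line on $[0,q^*]$ and below it on $[q^*,1]$. This gives (a) and uniqueness.

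For $q<1$, the sign of $f_\mu(q)$ depends only on the posterior odds $\frac{q\mu(j)}{(1-q)\mu(i)}$. These odds at $q^*(\mu)$ are therefore the same for all $\mu$. Put $\lambda=\ln(\mu/\nu)$ and $\logit q=\ln\frac q{1-q}$. Since $\logit$ is $2/c^2$-Lipschitz on $[c^2,1-c^2]$, every link satisfies
\[
|\lambda(i)-\lambda(j)|=|\logit q^*(\mu)-\logit q^*(\nu)|\le6\tau/c^2 .
\]
Hence $\max\lambda-\min\lambda\le18\tau/c^2=\eps$. Both priors sum to one, so $\min\lambda\le0\le\max\lambda$, and (b) follows.
\end{proof}

Algorithm~\ref{alg:learn} finds the thresholds by binary search. It stays silent after each answer for long enough that a misleading answer is worth almost nothing to the receiver.

\medskip
\begin{algorithm}[H]
\caption{Learning the Belief}\label{alg:learn}
\DontPrintSemicolon
\For{each link $(i,j)$}{
Set $I=[0,1]$.\;
\For{$K$ rounds}{
Let $q$ be the midpoint of $I$. Use $\pi_q$ until $s_0$ is sent.\;
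If the receiver answers $s_0$ with $a_i^*$, keep the upper half of $I$. Otherwise keep the lower half.\;
Stay silent for $m$ periods.\;
}}
Return a prior $\hat\mu\in\M$ whose threshold on every link is within $\tau$ of that link's final interval (any $\hat\mu\in\M$ if there is none).\;
\end{algorithm}
\medskip

Let $T_0\le T$ be the number of periods used. If the horizon ends first, then $T_0=T$.

\begin{lemma}[Learning]\label{lem:learn}
Suppose the designer commits to Algorithm~\ref{alg:learn}, followed by any continuation, and the receiver plays a best response at $\mu_R$. Then $d(\hat\mu,\mu_R)\le\eps$ whenever the algorithm finishes, and $\mathbb E[T_0]\le|\Omega|K(1/c+m)$.
\end{lemma}

\begin{proof}
Consider a period in which $s_0$ is sent. The receiver could act myopically now and in the next $m$ periods, which are silent whatever he does. All later periods together are worth at most $T\gamma^m\le c^2\tau$ to him today. So his action is within $c^2\tau$ of the myopic optimum given $s_0$.

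Write $q^*=q^*(\mu_R)$. If he takes $a_i^*$, then $f_{\mu_R}(q)\ge-c^2\tau$, so $q\le q^*+\tau$ by Lemma~\ref{lem:threshold}(a). Otherwise $f_{\mu_R}(q)\le c^2\tau$, so $q\ge q^*-\tau$. Thus we always have
\begin{equation}\label{eq:invariant}
\min I\le q^*+\tau\qquad\text{and}\qquad\max I\ge q^*-\tau,
\end{equation}
and $\mu_R$ itself qualifies in the last line of the algorithm. The final intervals have length at most $\tau$, so the thresholds of $\hat\mu$ and $\mu_R$ differ by at most $3\tau$. Lemma~\ref{lem:threshold}(b) gives $d(\hat\mu,\mu_R)\le\eps$.

Under $\mu_D$ the signal $s_0$ has probability at least $c$, so each round takes at most $1/c+m$ periods in expectation.
\end{proof}

\subsection{Robustification of an Arbitrary Strategy}

Define the receiver's \emph{loss} by $\ell(a,\omega)=v(a^*_\omega,\omega)-v(a,\omega)\in[0,1]$. Maximizing expected discounted payoff is the same as minimizing expected discounted loss. For $x\in\mathbb R_+^\Omega$, write $|x|=\sum_\omega x(\omega)$ and $\ell(a,x)=\sum_\omega x(\omega)\ell(a,\omega)$.

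For each action $a$ there is a belief $\eta_a$ such that
\begin{equation}\label{eq:buffer}
\ell(b,\eta_a)\ge\ell(a,\eta_a)+c\ \text{ for all } b\ne a,
\qquad
c\,\ell(a,\eta_a)\le\ell(a,\omega)\ \text{ for all }\omega .
\end{equation}
Indeed, if $a$ is optimal in some state, take the point mass on that state, so that $\ell(a,\eta_a)=0$. If $a$ is optimal in no state, then $\ell(a,\omega)\ge c$ for all $\omega$, and the belief from Assumption~\ref{a:2} will do.

\begin{lemma}[Robustification]\label{lem:robust}
Let $n\le T$, and let $\phi$ be a best response at $\mu\in\M$ to an $n$-period strategy $\sigma$. There is an $n$-period strategy $\tilde\sigma$ such that
\[
\U(\tilde\sigma,\tilde\phi)\ge\U(\sigma,\phi)-1
\]
for every $\nu\in\M$ with $d(\mu,\nu)\le\eps$ and every best response $\tilde\phi$ to $\tilde\sigma$ at $\nu$.
\end{lemma}

The idea is to remove a fraction $\beta$ of each recommendation's probability and to put back the smaller fraction $\beta c$ at the belief $\eta_a$. By the first part of \eqref{eq:buffer}, what we put back makes obedience strict. By the second part, it causes no more loss than what we removed.

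\begin{proof}
\emph{Construction.} Let $h$ be a history on the path of $(\sigma,\phi)$, and let $z=(s,a)$ range over the on-path signal--action pairs that follow it. Let $x_z(\omega)$ be the probability, under $\mu$ and given $h$, that the next state is $\omega$ and $z$ occurs. Then $\sum_zx_z=\mu$, and the receiver's posterior at $z$ is $x_z/|x_z|$. With $\beta=1/T^2$, put
\begin{equation}\label{eq:perturb}
\tilde x_z=(1-\beta)\,x_z+\beta c\,|x_z|\,\eta_a .
\end{equation}
We have $\sum_z\tilde x_z(\omega)\le(1-\beta)\mu(\omega)+\beta c\le\mu(\omega)$, so the following strategy $\tilde\sigma$ is well defined. It keeps track of a history $h$ of $(\sigma,\phi)$, initially empty, and acts as follows in state $\omega$.
\begin{itemize}
\item With probability $\tilde x_z(\omega)/\mu(\omega)$ it sends $z=(s,a)$, which we read as recommending $a$. If the receiver takes $a$, it moves on to $hz$. Otherwise it is silent for the rest of the game.
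\item With the remaining probability it announces $\omega$, and it announces the state in all later periods.
\end{itemize}
The receiver \emph{obeys} if he follows all recommendations and takes $a^*_\omega$ whenever $\omega$ is announced.

\emph{The receiver is no worse off.} At the prior $\mu$, let $L(h)$ be his expected loss after $h$ under $(\sigma,\phi)$, discounted to the first period after $h$. Let $\tilde L(h)$ be the same quantity under $\tilde\sigma$ and obedience. Both vanish at the end of the game. Since announcements cause no loss,
\[
L(h)=\sum_{z=(s,a)}\big[\ell(a,x_z)+\gamma|x_z|L(hz)\big],\qquad
\tilde L(h)=\sum_{z=(s,a)}\big[\ell(a,\tilde x_z)+\gamma|\tilde x_z|\tilde L(hz)\big].
\]
Now $|\tilde x_z|\le|x_z|$, and the second part of \eqref{eq:buffer} gives $\ell(a,\tilde x_z)\le\ell(a,x_z)$. So $\tilde L\le L$ by backward induction.

\emph{Obedience is strictly optimal.} Fix $h$, $z=(s,a)$ and $b\ne a$. Let $N$ be the least discounted loss at $\mu$ of a receiver who gets no information in the periods after $hz$. Under $\sigma$, he could take either $a$ or $b$ and then ignore all signals. Since $\phi$ is optimal, $N\ge L(hz)$ and
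\[
\Delta:=\ell(b,x_z)-\ell(a,x_z)+\gamma|x_z|\big(N-L(hz)\big)\ge0 .
\]
Using the first part of \eqref{eq:buffer}, $|\tilde x_z|\ge(1-\beta)|x_z|$ and $N-\tilde L(hz)\ge N-L(hz)\ge0$, we get
\[
\ell(b,\tilde x_z)-\ell(a,\tilde x_z)+\gamma|\tilde x_z|\big(N-\tilde L(hz)\big)
\ \ge\ (1-\beta)\Delta+\beta c^2|x_z|\ \ge\ \beta c^2|\tilde x_z| .
\]
Under $\tilde\sigma$, taking $b$ is followed by silence. So at $\mu$ and conditional on $z$, every continuation that starts with $b$ loses at least $\beta c^2$ more than obedience.

Now replace $\mu$ by $\nu$, keeping the receiver's continuation fixed. The posterior probability of the current state changes by a factor of at most $e^{2\eps}$, and the probability of each later state by a factor of at most $e^\eps$. The conditional expectation of his loss, which lies in $[0,T]$, therefore changes by at most $T(e^{2T\eps}-1)\le4T^2\eps$. Since $8T^2\eps<\beta c^2$, obedience still strictly beats every continuation that starts with $b$. Hence every best response at $\nu$ follows all on-path recommendations.

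\emph{The designer loses little.} We have $\tilde x_z\ge(1-\beta)x_z$. So, given any sequence of states, each sequence of pairs $z$ is at least $(1-\beta)^n$ times as likely under $(\tilde\sigma,\tilde\phi)$ as under $(\sigma,\phi)$. As $u\ge0$ and $\U(\sigma,\phi)\le T$,
\[
\U(\tilde\sigma,\tilde\phi)\ge(1-\beta)^n\,\U(\sigma,\phi)\ge\U(\sigma,\phi)-\beta T^2=\U(\sigma,\phi)-1 .\qedhere
\]
\end{proof}

\subsection{The Full Algorithm and Its $O(\log^2T)$ Regret}

\begin{algorithm}[H]
\caption{Learning Algorithm for Both Benchmarks}\label{alg:full}
\DontPrintSemicolon
Run Algorithm~\ref{alg:learn} to obtain $\hat\mu$. Let $n=T-T_0$.\;
Choose an $n$-period strategy $\sigma$ and a best response $\phi$ at $\hat\mu$ with $\U(\sigma,\phi)\ge\U^{**}_n(\hat\mu)-1$.\;
For the remaining $n$ periods, play the strategy $\tilde\sigma$ that Lemma~\ref{lem:robust} builds from $(\hat\mu,\sigma,\phi)$.\;
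\end{algorithm}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{a:1}--\ref{a:4}, for every best response of the receiver, Algorithm~\ref{alg:full} satisfies
\[
\Reg^{\mathrm{static}}\le\Reg^{\mathrm{dynamic}}\le|\Omega|K\Big(\frac1c+m\Big)+3=O\Big(\frac{\log^2T}{1-\gamma}\Big).
\]
The hidden constant depends only on $|\Omega|$ and $c$.
\end{theorem}

\begin{proof}
Condition on the history of the first phase, and suppose that $n>0$. Then $d(\hat\mu,\mu_R)\le\eps$ by Lemma~\ref{lem:learn}, and the receiver's continuation is a best response to $\tilde\sigma$ at $\mu_R$. The designer's expected payoff in the second phase is therefore at least
\[
\U^{**}_n(\hat\mu)-2\ \ge\ \U^{**}_n(\mu_R)-3\ \ge\ \U^{**}_T(\mu_R)-T_0-3 .
\]
The first bound is Lemma~\ref{lem:robust} with $(\mu,\nu)=(\hat\mu,\mu_R)$. The second is the same lemma with $(\mu,\nu)=(\mu_R,\hat\mu)$. For the third, take any $T$-period strategy and a best response to it at $\mu_R$. The first $T_0$ periods contribute at most $T_0$, so after some on-path history of length $T_0$ the continuation is worth at least the total minus $T_0$. That continuation is an $n$-period strategy together with a best response to it.

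If $n=0$, the right-hand side is negative, so it is still a lower bound. Payoffs in the first phase are nonnegative. Hence $\Reg^{\mathrm{dynamic}}\le\mathbb E[T_0]+3$, and Lemma~\ref{lem:learn} bounds $\mathbb E[T_0]$.
\end{proof}

\section{Faster Learning and the Role of History}\label{sec:further}

\subsection{An $O(\log T)$ Regret Bound}

The second logarithm comes from waiting $m$ periods after every answer. Most of this waiting is unnecessary. When $I$ is short, all the remaining tests on the link are similar, so the receiver gains little by steering them. One long pause per link is then enough.

Let $K'=\lceil\frac4c\ln\frac{|\Omega|T}{\tau}\rceil$ and $m'=\lceil\frac1{1-\gamma}\ln\frac5{c^2}\rceil$. Replace the inner loop of Algorithm~\ref{alg:learn} by $K'$ rounds of the following kind. Use $\pi_q$ for a single period, with $q$ the midpoint of $I$. If $s_0$ is sent, delete the bottom quarter of $I$ when the receiver takes $a_i^*$, and the top quarter when he does not. Then stay silent for $m'$ periods. After the last round on each link, stay silent for $m$ further periods.

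\begin{theorem}\label{thm:log}
Under Assumptions~\ref{a:1}--\ref{a:4}, for every best response of the receiver, Algorithm~\ref{alg:full} with this learning phase satisfies
\[
\Reg^{\mathrm{static}}\le\Reg^{\mathrm{dynamic}}\le|\Omega|\big(K'(m'+1)+m\big)+4=O\Big(\frac{\log T}{1-\gamma}\Big).
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app:log}.
\end{proof}

\subsection{An Example in Which History Matters}

\citet{LL26} call a strategy \emph{history-independent} if it recommends actions through a fixed sequence of schemes until the receiver disobeys, and is silent afterwards. Their Proposition 1 asserts that such a strategy, with obedience as a best response, attains the dynamic benchmark. When the priors differ, however, the designer can promise a reward after a signal that the receiver considers more likely than she does.

\begin{proposition}\label{prop:example}
Let $\Omega=A=\{0,1\}$, $u(a,\omega)=a$ and $v(a,\omega)=\mathbf 1\{a=\omega\}$. Let $\mu_R(1)=\frac15$, $\mu_D(1)=\frac1{20}$ and $\gamma=\frac9{10}$. Every history-independent strategy to which obedience is a best response earns at most $\frac{23}{80}T$ under obedience. But $\U^{**}_T(\mu_R)\ge(\frac{23}{80}+\frac1{500})T$ for even $T$.
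\end{proposition}

\begin{proof}
See Appendix~\ref{app:example}.
\end{proof}

This instance satisfies Assumptions~\ref{a:1}--\ref{a:4}. Algorithm 5 of \citet{LL26} uses an obedient history-independent strategy after its learning phase, so here it falls $\Omega(T)$ short of $\U^{**}_T(\mu_R)$. Its guarantee should thus be read as a comparison with history-independent strategies. Theorems~\ref{thm:main} and~\ref{thm:log} hold for the unrestricted benchmark, and hence for that smaller one too.

\section{Discussion}

Learning and optimization separate in this problem. Lemma~\ref{lem:robust} shows that any dynamic strategy survives a polynomially small error in the prior, and binary search reaches that accuracy in logarithmically many tests.

Two questions remain. First, Algorithm~\ref{alg:full} needs a nearly optimal strategy for a known prior, and we make no claim about the cost of computing one. Second, we have proved only upper bounds. It would be interesting to know whether the product $\frac{\log T}{1-\gamma}$ can be replaced by a sum, as \citet{HLNW22} achieve up to logarithmic factors in security games and pricing.

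\appendix

\section{Omitted Proofs in Section~\ref{sec:further}}

\subsection{Proof of Theorem~\ref{thm:log}}\label{app:log}

The learning phase now has a fixed length $T_0\le|\Omega|(K'(m'+1)+m)$. We may assume that $T_0<T$, since otherwise the bound is trivial.

Fix a link, and let $\ell^*(q)$ be the receiver's least expected loss in a single period under $\pi_q$. For each fixed response to the two signals, the expected loss is affine in $q$ with slope in $[-1,1]$. So $\ell^*$ is $1$-Lipschitz.

Suppose that $s_0$ has just been sent and that $I$ has length $w$. Whatever the receiver does, the later tests on this link take place at the same dates and use parameters in $I$. His expected loss in each of them is at least $\min_I\ell^*$, and myopic play keeps it at most $\min_I\ell^*+w$. In silent periods myopic play is optimal. Since $\gamma^{m'}\le c^2/5$, his gain in all future periods over myopic play is at most
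\[
w\sum_{k\ge1}\gamma^{km'}+T\gamma^m\le c^2\Big(\frac w4+\tau\Big).
\]
His current action is therefore myopically optimal up to this amount. By Lemma~\ref{lem:threshold}(a), taking $a_i^*$ implies $q-\frac w4\le q^*+\tau$, and taking another action implies $q+\frac w4\ge q^*-\tau$. These are the new endpoints of $I$ in the two cases, so \eqref{eq:invariant} is preserved.

In each round, $s_0$ is sent with probability at least $c$ under $\mu_D$. The expected final length of $I$ is thus at most $(1-c/4)^{K'}\le\tau/(|\Omega|T)$. By Markov's inequality and a union bound, with probability at least $1-1/T$ all final intervals have length at most $\tau$. In that event $d(\hat\mu,\mu_R)\le\eps$ as in Lemma~\ref{lem:learn}, and the proof of Theorem~\ref{thm:main} bounds the conditional regret by $T_0+3$. The complementary event adds at most $T\cdot\frac1T=1$. \qed

\subsection{Proof of Proposition~\ref{prop:example}}\label{app:example}

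Describe a scheme by $(x,y)$, the probabilities of recommending action $1$ in states $0$ and $1$. An obedient receiver gains $g=(y-4x)/5$ over his uninformed payoff of $4/5$. The designer gets
\[
\frac{y+19x}{20}=\frac{23y-95g}{80}\le\frac{23}{80}-\frac{19}{16}\,g .
\]
Take a history-independent strategy with gains $g_1,\dots,g_T$, to which obedience is a best response. The receiver can always ignore the remaining signals, so $R_t:=\sum_{t'\ge t}\gamma^{t'-t}g_{t'}\ge0$ for all $t$. As in the proof of Proposition 3 of \citet{LL26}, it follows that $\sum_tg_t=R_1+(1-\gamma)\sum_{t\ge2}R_t\ge0$. Hence the designer earns at most $\frac{23}{80}T$.

For the second claim, split time into blocks of two periods, each played regardless of earlier blocks. In the first period of a block, use $(\frac7{20},1)$. If action $1$ is recommended and taken, reveal the state in the second period, which gives $g=\frac15$. Otherwise use $(\frac14,1)$, which gives $g=0$. In both cases obedience is optimal in the second period.

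In the first period, a recommendation of $0$ reveals state $0$ and the continuation does not depend on the action, so the receiver obeys. After a recommendation of $1$, his posterior on state $1$ is $\frac5{12}$. Obeying then costs him $\frac16$ now and earns him $\frac\gamma5=0.18>\frac16$ in the second period. So obedience is a best response.

Under $\mu_D$, the first recommendation is $1$ with probability $r=\frac{153}{400}$. Each block therefore gives the designer
\[
r+\frac r{20}+(1-r)\,\frac{23}{80}=0.57915625>0.579=2\Big(\frac{23}{80}+\frac1{500}\Big).
\]
\qed

\end{document}
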